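\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,fancybox}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pd}{\mathcal P_2(\R)}
\newcommand{\dd}{\mathrm d}
\newcommand{\ck}{\langle k\rangle}
\newcommand{\dtv}{\mathrm d_{\mathrm{TV}}}
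\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of Marx's regularization theorem\\ for McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\shadowbox{
\begin{minipage}{15cm}
\textbf{Abstract.}

Marx showed that an infinite-dimensional common noise makes a McKean-Vlasov equation weakly well-posed when the drift has Sobolev regularity $\eta$ in space and H\"older regularity $\delta$ in the measure, with $\eta>\frac32(1-\delta)$. We give a short proof of this theorem over its whole range of parameters. The condition on the exponents is read off from Young's inequality. Existence, uniqueness and the adaptedness of the conditional law to a reference noise all come from one contraction on a set of bounded real-valued processes. No relative entropy, metric space of random measures or intermediate McKean-Vlasov equation is needed. We also shorten the proof of the companion theorem on quantile processes, where the drift is only measurable in the measure.
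\end{minipage}}
\end{center}

\tableofcontents

\section{Introduction}

Let $\Pd$ be the Polish space of probability measures on $\R$ with a finite second moment, endowed with the Wasserstein distance $W_2$. A velocity field $b:\R\times\Pd\to\R$ moves a measure according to
\[
\partial_t\mu_t+\partial_x\big(b(\cdot,\mu_t)\,\mu_t\big)=0 .
\]
If $b$ is a function of the mean of $\mu$, this is an ordinary differential equation for the mean, so it may have several solutions when $b$ is not Lipschitz-continuous. Marx~\cite{marx} proved that a noise acting on every Fourier mode of the velocity field restores uniqueness. His main result trades regularity of $b$ in $x$ against regularity of $b$ in $\mu$. The aim of this paper is to prove that result by a simpler argument. We begin with the earlier work on which the argument draws.

\subsection{Earlier work on uniqueness for McKean-Vlasov equations}

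With a non-degenerate idiosyncratic noise and no common noise, weak well-posedness holds for bounded measurable drifts that are Lipschitz-continuous in $\mu$ for the total variation distance; see Jourdain~\cite{jourdain}. Mishura and Veretennikov~\cite{mv} obtain uniqueness by comparing the Girsanov densities of two solutions. Lacker~\cite{lacker} builds a contraction on path measures from relative entropy and Pinsker's inequality, and this is the method adapted in~\cite{marx}.

For a finite-dimensional common noise, Hammersley, \v Si\v ska and Szpruch~\cite{hss} extend the comparison of densities and prove uniqueness in law under the same Lipschitz condition, by means of a Monge-Kantorovich problem. They treat existence separately, by compactness and under other assumptions. Cardaliaguet and Jourdain~\cite{cj} allow a measurable dependence on the conditional mean: they solve a regular problem parametrized by a reference noise, then change the probability. They also show that existence can fail if the mean is replaced by the variance. These results do not cover the drifts considered below, for which we know of no proof besides that of~\cite{marx}.

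\subsection{The noise on the Wasserstein space}

Diffusions on spaces of probability measures were constructed, among others, in~\cite{vrs,kvr,marx18,dh}. The one used in~\cite{marx} descends from~\cite{kvr,marx18}. It is driven by a pair $w=(w^\Re,w^\Im)$ of independent Brownian sheets on $\R\times[0,T]$, which we regard as a cylindrical Wiener process on $U:=L_2(\R;\R^2)$. Write $\ck:=(1+k^2)^{1/2}$. Throughout the paper, $f$ is a Borel function \emph{of order} $\alpha>\frac32$, which means that $\ck^\alpha f(k)$ lies between two positive constants. Set
\[
e(k,x):=(\cos kx,\sin kx),\qquad \sigma(x):=f\,e(\cdot,x)\in U .
\]
The noise $\int_\R f(k)\Re(e^{-ikx}\dd w(k,t))$ of~\cite{marx} is then $\sigma(x)\cdot\dd w_t$. The map $\sigma:\R\to U$ is bounded and Lipschitz-continuous, because $\int\ck^2f(k)^2\dd k<\infty$.

\subsection{Statement of the results}

\subsubsection{Drifts that are measurable in the measure variable}

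Let $\varphi$ be smooth, even, positive and non-increasing on $[0,\infty)$. For $y\in\mathcal C[0,1]$, put
\[
\mu[y]:=\Leb_{[0,1]}\circ y^{-1},\qquad
m(x,y):=\int_0^1\varphi(x-y(v))\,\dd v,\qquad
\Sigma(x,y):=\frac{\sigma(x)}{m(x,y)^{1/2}} .
\]
The first model is an equation for the quantile function:
\begin{equation}\label{eq:y}
\dd y_t(u)=b(y_t(u),\mu[y_t])\,\dd t+\Sigma(y_t(u),y_t)\cdot\dd w_t,\qquad y_0=g .
\end{equation}

\begin{theointro}\label{th:1}
Let $g$ be continuous and non-decreasing, and let $n\geq\alpha$ be an integer. Let $b$ be Borel and $n$ times differentiable in $x$. Assume that there are constants $K$ and $(C_M)_{M\geq0}$ such that, whenever the support of $\mu$ is an interval of length at most $M$,
\[
\sup_x|b(x,\mu)|\leq K(1+M),\qquad \sup_x|\partial_x^i b(x,\mu)|\leq C_M\quad(1\leq i\leq n).
\]
Then~\eqref{eq:y} has a weak solution, and the law of $(y,w)$ is unique.
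\end{theointro}

This contains \cite[Theorem 22]{marx}, the precise form of Theorem~1 of that paper, in which $n$ is even, $g$ is $\mathcal C^1$ and strictly increasing, and the bound on $b$ is $o(M)$. Our proof follows Marx's scheme of truncation, Fourier inversion and change of probability. The saving is in the passage to the whole interval $[0,T]$, where the classical non-explosion test for exponential martingales replaces a projective limit of stopped solutions.

\subsubsection{The trade-off between the two variables}

The second model has constant mass and an additional idiosyncratic Brownian motion $\beta$:
\begin{equation}\label{eq:z}
\left\{
\begin{aligned}
\dd z_t&=b(z_t,\mu_t)\,\dd t+\sigma(z_t)\cdot\dd w_t+\dd\beta_t,\qquad z_0=\xi,\quad\cL(\xi)=\mu_0,\\
\mu_t&=\cL(z_t\,|\,\cG_t^{\mu,w}),
\end{aligned}
\right.
\end{equation}
where $\cG^{\mu,w}_t$ is generated by $(\mu_s,w_s)_{s\leq t}$. The class $(H^\eta,\mathcal C^\delta)$ and the notion of weak compatible solution are those of~\cite{marx}; they are recalled in Definitions~\ref{def:class} and~\ref{def:sol}. The main theorem, \cite[Theorems 2 and 32]{marx}, reads as follows.

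\begin{theointro}\label{th:2}
Let $\mu_0\in\Pd$, $\eta>0$ and $\delta\in[0,1]$, and let $b$ be of class $(H^\eta,\mathcal C^\delta)$. Let $f$ be of order $\alpha>\frac32$, with $\alpha(1-\delta)\leq\eta$. Then~\eqref{eq:z} has a weak compatible solution, and the law of $(z,\mu,w,\beta)$ is unique.
\end{theointro}

An admissible $\alpha$ exists exactly when $\eta>\frac32(1-\delta)$. We keep Marx's idea of cutting $b$ into a Lipschitz part, absorbed by $\beta$, and a remainder, absorbed by $w$. Three changes make the proof short.

\begin{itemize}
\item[-] \emph{The unknown is the drift felt by the particle.} In~\cite{marx}, the Lipschitz part is treated by a fixed point among random measures on path space, which rests on a conditional entropy identity. A second argument is then needed to show that, in every weak solution, $\mu$ is adapted to the common noise (Propositions 27 and 28, Lemmas 30 and 31 there). We iterate on a bounded real process instead. Cauchy-Schwarz and It\^o's isometry give a contraction on every probability space under consideration, and adaptedness follows from uniqueness of the fixed point (Proposition~\ref{prop:fix}). The direct comparison of densities in this step is in the spirit of~\cite{mv,hss}.

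\item[-] \emph{The decomposition is elementary.} It is obtained in \cite[Lemma 33]{marx} from a quadratic inf-convolution on a space of random variables, with a parameter tuned to the frequency. We observe that each Fourier coefficient of $b$ is Lipschitz-continuous up to an additive error of the size of the noise. McShane's formula~\cite{mcshane} then gives the decomposition at once, for all $\delta\in[0,1]$ (Lemma~\ref{lem:split}).

\item[-] \emph{Both noises are shifted together.} Compatibility allows us to regard $(\mu,w)$ as known at time $0$. All the checks of independence and of conditional laws then reduce to one use of Bayes' formula, as in the reference probability method of filtering (Lemma~\ref{lem:gir}).
\end{itemize}

\paragraph{Organisation of the paper.}
Theorem~\ref{th:1} is proved in Section~\ref{sec:2} and Theorem~\ref{th:2} in Section~\ref{sec:3}. The two sections are independent of each other, and neither uses a result of~\cite{marx}.

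\paragraph{Notations.}
A dot denotes the scalar product of $\R^2$ or of $U$, and $\mu(\psi):=\int\psi\,\dd\mu$. We set $\dtv(\mu,\nu):=\sup_{|\psi|\leq1}|\mu(\psi)-\nu(\psi)|$. The supremum can be restricted to a fixed countable family of continuous functions, so $\dtv$ is Borel on $\Pd^2$. All filtrations are completed. For a Wiener process $w$, scalar or cylindrical, and a predictable $h$ with $\int_0^T|h_s|^2\dd s<\infty$ almost surely, let
\[
\cE_t(h,w):=\exp\Big(\int_0^th_s\cdot\dd w_s-\frac12\int_0^t|h_s|^2\dd s\Big).
\]
We use Girsanov's theorem in the following form \cite[Section 10.2]{dpz}: if $\E[\cE_T(h,w)]=1$, which is the case when $h$ is bounded, then $w-\int_0^\cdot h_s\dd s$ is a Wiener process under $\cE_T(h,w)\,\P$. We also use It\^o's theorem that an equation with Lipschitz coefficients in a Hilbert space has a pathwise unique solution, which is an adapted functional of the initial condition and the noise \cite[Chapter 7]{dpz}.

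\section{The equation for the quantile function}\label{sec:2}

A weak solution of~\eqref{eq:y} consists of a filtered probability space, a cylindrical Wiener process $w$ for that filtration, and a continuous adapted $\mathcal C[0,1]$-valued process $y$ satisfying the equation for each $u$. For $y\in\mathcal C[0,1]$, the support of $\mu[y]$ is an interval of length $D(y):=\max y-\min y$. For an integer $M>D(g)$ and a continuous path $(y_t)$, define
\[
\tau_M(y):=\inf\{t:D(y_t)\geq M\}\wedge T,\qquad A_M:=\Big\{(y_t):\max_{t\leq T}D(y_t)<M\Big\}.
\]
Whether a path belongs to $A_M$ is decided by its restriction to $[0,\tau_M]$, and $\tau_M=T$ on $A_M$.

\subsection{The driftless diffusion}

One estimate rules out explosion both with and without drift.

\begin{lemme}\label{lem:spread}
Let $y$ be a continuous adapted $\mathcal C[0,1]$-valued process with $y_0=g$ and
\[
\dd y_t(u)=c_t(y_t(u))\,\dd t+S_t(y_t(u))\cdot\dd w_t,
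\]
where the predictable random functions $c_t$ and $S_t$ are bounded and Lipschitz-continuous, uniformly in $(t,\omega)$. If $|c_t|\leq K(1+D(y_t))$, then $\P[y\notin A_M]\leq e^{2KT}\frac{1+D(g)}{1+M}$.
\end{lemme}

\begin{proof}
For $u<v$, the difference $\Delta=y(v)-y(u)$ solves $\dd\Delta=\Delta\,\dd N$, where the coefficients of the It\^o process $N$ are the difference quotients of $c$ and $S$, set to $0$ when $\Delta=0$. These are bounded, so $\Delta=\Delta_0\exp(N-\frac12\langle N\rangle)\geq0$. By continuity, all the $y_t$ are non-decreasing, and $D(y_t)=y_t(1)-y_t(0)$. Therefore $e^{-2Kt}(1+D(y_t))$ is a positive supermartingale, and the maximal inequality gives the bound.
\end{proof}

\begin{prop}\label{prop:Y}
When $b\equiv0$, equation~\eqref{eq:y} driven by a Wiener process $W$ has a strong solution $Y=Y(W)$. Any continuous adapted $\mathcal C[0,1]$-valued process $y$ that satisfies this equation up to $\tau_M(y)$ agrees with $Y$ up to that time.
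\end{prop}

\begin{proof}
Define $\Sigma_M$ like $\Sigma$, with $\varphi\vee\varphi(M)$ in place of $\varphi$. It is bounded and Lipschitz-continuous on $\R\times L_2[0,1]$. The equation with coefficient $\Sigma_M$ is thus a Lipschitz equation in $L_2[0,1]$; let $\bar Y$ be its strong solution. Let $X(x)$ solve the scalar equation $\dd X_t=\Sigma_M(X_t,\bar Y_t)\cdot\dd W_t$, $X_0=x$. Doob's and Gronwall's inequalities give $\E\sup_t|X_t(x)-X_t(x')|^2\leq C|x-x'|^2$, so Kolmogorov's criterion provides a version of $X$ that is continuous in $(t,x)$. Put $Y^M_t:=X_t\circ g$. By Gronwall's inequality $Y^M=\bar Y$ in $L_2[0,1]$, so $Y^M$ is a jointly continuous solution of the truncated equation.

We have $\Sigma_M(y(u),y)=\Sigma(y(u),y)$ when $D(y)\leq M$. By Gronwall's inequality for the stopped processes, any $y$ as in the statement agrees with $Y^M$ up to $\tau_M(y)$. This applies in particular to $Y^{M'}$ for $M'>M$. Lemma~\ref{lem:spread} gives $\P[Y^M\in A_M]\to1$. Hence the sequence $(Y^M)$ is almost surely eventually constant, and its limit is the required $Y$.
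\end{proof}

\subsection{Adding the drift}

The next lemma is Marx's Fourier inversion.

\begin{lemme}\label{lem:fourier}
Under the assumptions of Theorem~\ref{th:1}, there is a Borel map $h:\mathcal C[0,1]\to U$, bounded on each set $\{D\leq M\}$, such that $b(x,\mu[y])=\Sigma(x,y)\cdot h(y)$ for all $x\in y([0,1])$.
\end{lemme}

\begin{proof}
Take a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
\begin{align*}
\Phi_y(x)&:=\chi(x-\max y)\,\chi(\min y-x)\,m(x,y)^{1/2}\,b(x,\mu[y]),\\
h(y)(k)&:=\frac1{2\pi f(k)}\int_\R\Phi_y(x)\,e(k,x)\,\dd x .
\end{align*}
If $D(y)\leq M$, then $\Phi_y$ is supported in an interval of length at most $M+2$. On that interval $m\geq\varphi(M+1)$, and the derivatives of $m(\cdot,y)$ are bounded in terms of $M$. Thus $\Phi_y$ is bounded in $H^n(\R)$, uniformly over $\{D\leq M\}$. Since $n\geq\alpha$, Plancherel's formula bounds $h(y)$ in $U$. Fourier inversion gives $\sigma(x)\cdot h(y)=\Phi_y(x)$, and $h$ is Borel by Fubini's theorem.
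\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:1}, existence)]
Let $W$ be a Wiener process under $\Q$. Put $Y=Y(W)$ and $R_t:=\cE_t(h(Y),W)$. Under the probability $\P_M:=R_{\tau_M}\Q$, the process $Y$ solves~\eqref{eq:y} up to $\tau_M$. Lemma~\ref{lem:spread}, applied to $Y_{\cdot\wedge\tau_M}$, yields
\[
1\geq\E^\Q[R_T]\geq\E^\Q[R_{\tau_M};Y\in A_M]=\P_M[Y\in A_M]\xrightarrow[M\to\infty]{}1 .
\]
So $R_T\Q$ is a probability, under which $\big(Y,\,W-\int_0^\cdot h(Y_s)\dd s\big)$ is a weak solution.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{th:1}, uniqueness)]
Let $(y,w)$ be a weak solution under $\P$. Under $\Q_M:=\cE_{\tau_M}(-h(y),w)\,\P$, the process $W^M:=w+\int_0^{\cdot\wedge\tau_M}h(y_s)\dd s$ is a Wiener process. By Proposition~\ref{prop:Y}, $y=Y(W^M)$ up to $\tau_M$. The events $\{y\in A_M\}$ and $\{Y(W^M)\in A_M\}$ therefore coincide, and on them $\dd\P/\dd\Q_M=\cE_T(h(Y(W^M)),W^M)$. For bounded Borel $F$, with the notation of the existence part, we get
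\[
\E^\P\big[F(y,w);\,y\in A_M\big]=\E^\Q\Big[R_T\,F\Big(Y,W-\int_0^\cdot h(Y_s)\dd s\Big);\,Y\in A_M\Big].
\]
Every continuous path belongs to some $A_M$, so letting $M\to\infty$ identifies the law of $(y,w)$.
\end{proof}

\begin{rem}
The simplified statement in the introduction of~\cite{marx} takes $n=2$ and leaves out the condition $\alpha\leq n$ of \cite[Theorem 22]{marx}. Some upper bound on $\alpha$ is necessary. Take $\alpha=5$, $\varphi\equiv1$ and $g(u)=u$, and let $q_\mu$ be the quantile function of $\mu$. Put $b(x,\mu):=0$ if $q_\mu$ is $\mathcal C^3$, and $b(x,\mu):=\sin^3\big((x-q_\mu(\frac12))^+\big)$ otherwise. This drift has two bounded continuous derivatives in $x$.

Flows whose coefficients have four bounded derivatives are $\mathcal C^3$ \cite[Section 4.6]{kunita}, so the driftless process $Y$ solves~\eqref{eq:y}. Let $\widetilde Y$ be the flow with the same noise and the smooth drift $\sin^3(x-Y_t(\frac12))$, and let $J_t:=\partial_uY_t(\frac12)>0$. Differentiating the two equations shows that, at $u=\frac12$, $\widetilde Y_t-Y_t$ vanishes together with its first two derivatives, while its third derivative is $6J_t\int_0^tJ_s^2\dd s$. The process equal to $Y$ on $[0,\frac12]$ and to $\widetilde Y$ on $[\frac12,1]$ is thus not $\mathcal C^3$ for any $t>0$, and it is a second solution.
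\end{rem}

\section{The trade-off theorem}\label{sec:3}

\subsection{The class of drifts}

\begin{defin}[{\cite[Definition 23]{marx}}]\label{def:class}
The drift $b$ is of class $(H^\eta,\mathcal C^\delta)$ if
\[
b(x,\mu)=\int_\R\ck^{-\eta}\,e(k,x)\cdot\lambda(k,\mu)\,\dd k
\]
for Borel functions $\lambda:\R\times\Pd\to\R^2$ and $\Lambda\in L_1(\R)\cap L_2(\R)$ such that, for all $k,\mu,\nu$,
\[
|\lambda(k,\mu)|\leq\Lambda(k),\qquad|\lambda(k,\mu)-\lambda(k,\nu)|\leq\Lambda(k)\,\dtv(\mu,\nu)^\delta .
\]
\end{defin}

\subsection{Compatible solutions and changes of probability}

A \emph{set-up} $(\P,\xi,w,\beta)$ is a probability space with a filtration $(\cG_t)$ satisfying the usual conditions, a $\cG_0$-measurable variable $\xi$ of law $\mu_0$, and a cylindrical $(\cG_t)$-Wiener process $(w,\beta)$ on $U\times\R$.

\begin{defin}[{\cite[Definition 24]{marx}}]\label{def:sol}
A \emph{weak compatible solution} is a set-up together with continuous adapted processes $z$ and $\mu$, with values in $\R$ and $\Pd$, such that~\eqref{eq:z} holds and
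\begin{itemize}
\item[-] $(\mu,w)$ is independent of $(\beta,\xi)$;
\item[-] for each $t$, $(\xi,w,\mu)$ and $\beta$ are conditionally independent given $\cG_t$.
\end{itemize}
\end{defin}

We restate these two conditions in a form suited to Girsanov's theorem. Call \emph{environment} of a set-up any filtration $\cH_t\subset\cG_t$ to which $w$ is adapted and such that, with $\cH:=\cH_T$,
\begin{equation}\label{eq:C}
\xi\text{ is independent of }\cH,\quad\text{and}\quad\beta\text{ is a }(\cG_t\vee\cH)\text{-Brownian motion.}
\end{equation}
In that case $\cH$, $\xi$ and $\beta$ are independent, since $\beta$ is independent of $\cG_0\vee\cH$.

\emph{The two conditions of Definition~\ref{def:sol} hold if and only if $\cH_t:=\cG_t^{\mu,w}$ is an environment.} Indeed, the second condition says that $\beta$ has the same conditional law given $\cG_t\vee\cH$ as given $\cG_t$. As $\beta$ is a $(\cG_t)$-Brownian motion, this is the second half of~\eqref{eq:C}. Once that holds, the first condition is equivalent to the first half of~\eqref{eq:C}.

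\begin{lemme}\label{lem:gir}
Let $(\P,\xi,w,\beta)$ be a set-up with environment $(\cH_t)$. Let $\theta$ be a bounded real $(\cG_t)$-predictable process and $h$ a bounded $U$-valued $(\cH_t)$-predictable process. Define the \emph{shift by $(\theta,h)$} as
\[
\P':=\cE_T(h,w)\,\cE_T(\theta,\beta)\,\P,\qquad w':=w-\int_0^\cdot h_s\dd s,\qquad\beta':=\beta-\int_0^\cdot\theta_s\dd s .
\]
Then $(\P',\xi,w',\beta')$ is a set-up with environment $(\cH_t)$, and its shift by $(-\theta,-h)$ is the original set-up. Moreover, for every bounded $\cG_t$-measurable $X$,
\begin{equation}\label{eq:bayes}
\E^{\P'}[X\,|\,\cH]=\E^{\P}[\cE_t(\theta,\beta)\,X\,|\,\cH].
\end{equation}
\end{lemme}

\begin{proof}
By Girsanov's theorem in $(\cG_t)$, the pair $(w',\beta')$ is a Wiener process under $\P'$. Clearly $w'$ is $(\cH_t)$-adapted. In the larger filtration $(\cG_t\vee\cH)$, the factor $R:=\cE_T(h,w)$ is known at time $0$ and $\beta$ is a Brownian motion, so the density process of $\P'$ is $R\,\cE_t(\theta,\beta)$. Girsanov's theorem in that filtration gives the second half of~\eqref{eq:C} for $\beta'$. On $\cG_0\vee\cH$ the density is $R$, which is $\cH$-measurable. Hence $\xi$ keeps its law and remains independent of $\cH$. For the same reason $R$ cancels in Bayes' formula, which leaves~\eqref{eq:bayes}. Finally, $\cE_T(-h,w')\,\cE_T(-\theta,\beta')=\dd\P/\dd\P'$ by substitution.
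\end{proof}

\subsection{A fixed point for the Lipschitz part}

A map on a Polish space is \emph{universally measurable} if, for every finite Borel measure, it agrees almost everywhere with a Borel map. Its composition with a predictable process agrees $\dd t\otimes\P$-almost everywhere with a predictable process: apply the definition to the image of $\dd t\otimes\P$. We always use such a version.

Let $a:\R\times\Pd\to\R$ be universally measurable, and assume that for some constant $L>0$,
\begin{equation}\label{eq:L}
|a(x,\mu)|\leq L,\qquad|a(x,\mu)-a(x,\nu)|\leq L\,\dtv(\mu,\nu).
\end{equation}
Fix a set-up $(\Q,\xi,W,B)$ with environment $(\cH_t)$, write $\E=\E^\Q$, and let $Z$ be the strong solution of the Lipschitz equation
\begin{equation}\label{eq:Z}
\dd Z_t=\sigma(Z_t)\cdot\dd W_t+\dd B_t,\qquad Z_0=\xi .
\end{equation}
It is adapted to the filtration $\cF_t$ generated by $\cH_t$, $\xi$ and $(B_s)_{s\leq t}$. Let $\Theta$ be the set of real $(\cF_t)$-predictable processes bounded by $L$. It is a closed subset of $L_2(\dd t\otimes\Q)$.

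For $\theta\in\Theta$, put $\rho^\theta_t:=\cE_t(\theta,B)$. Take a regular conditional law of the path $Z$ given $\cH$ under $\rho_T^\theta\Q$, and call $\mu^\theta_t$ its time marginals. Under that probability, $\xi$ has law $\mu_0$ and $Z-\xi$ is an It\^o process with bounded coefficients, so $\sup_t|Z_t|^2$ is integrable. By dominated convergence, $t\mapsto\mu_t^\theta$ is almost surely continuous in $\Pd$. By~\eqref{eq:bayes}, for bounded Borel $\psi$,
\begin{equation}\label{eq:mu}
\mu^\theta_t(\psi)=\E\big[\rho_t^\theta\,\psi(Z_t)\,\big|\,\cH\big].
\end{equation}
Since $(\xi,B)$ is independent of $\cH$, the right-hand side is computed by integrating out $(\xi,B)$. In particular, $\mu^\theta$ is $(\cH_t)$-adapted.

\begin{prop}\label{prop:fix}
There is a unique $\theta\in\Theta$ such that $\theta_t=a(Z_t,\mu_t^\theta)$, $\dd t\otimes\Q$-almost everywhere. Moreover, $(Z,\theta,\mu^\theta)$ is a measurable functional of $(\xi,W,B)$, and this functional is the same for all set-ups and all environments.
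\end{prop}

\begin{proof}
The formula $\Gamma(\theta)_t:=a(Z_t,\mu^\theta_t)$ defines a map from $\Theta$ to itself. Let $\theta,\theta'\in\Theta$. By~\eqref{eq:C}, we have $\E[(\rho_t^\theta)^2|\cH]\leq e^{L^2T}\,\E[\cE_t(2\theta,B)|\cH]=e^{L^2T}$. We use~\eqref{eq:mu}, then the inequality $|p-q|\leq\frac{p+q}2|\ln p-\ln q|$ and Cauchy-Schwarz:
\[
\dtv(\mu^\theta_t,\mu^{\theta'}_t)^2\leq\E\big[|\rho^\theta_t-\rho^{\theta'}_t|\,\big|\,\cH\big]^2\leq e^{L^2T}\,\E\big[|\ln\rho^\theta_t-\ln\rho^{\theta'}_t|^2\,\big|\,\cH\big].
\]
Here
\[
\ln\rho^\theta_t-\ln\rho^{\theta'}_t=\int_0^t(\theta_s-\theta'_s)\,\dd B_s-\int_0^t(\theta_s-\theta'_s)\,\frac{\theta_s+\theta'_s}2\,\dd s .
\]
Taking expectations, we deduce from~\eqref{eq:L} and It\^o's isometry that
\[
\E|\Gamma(\theta)_t-\Gamma(\theta')_t|^2\leq\kappa\int_0^t\E|\theta_s-\theta_s'|^2\,\dd s,\qquad\kappa:=L^2e^{L^2T}(1+L\sqrt T)^2 .
\]
So $\Gamma$ is a contraction of ratio $\frac12$ for the norm $\big(\int_0^Te^{-4\kappa t}\,\E|\theta_t|^2\dd t\big)^{1/2}$, and it has a unique fixed point.

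Consider now the \emph{canonical set-up}, that is, the coordinate space of $(\xi,W,B)$ with the product law, with the filtration of $W$ as environment. Let $(Z^\circ,\theta^\circ,\mu^\circ)$ be the triple obtained there. On an arbitrary set-up, compose it with the measure-preserving map $\iota:=(\xi,W,B)$. This composition commutes with stochastic integration. It also commutes with the conditional expectation in~\eqref{eq:mu}, which on both spaces amounts to integrating out $(\xi,B)$. Hence $Z=Z^\circ(\iota)$, and $\theta^\circ(\iota)\in\Theta$ is a fixed point of $\Gamma$, with associated flow $\mu^\circ(\iota)$. By uniqueness, $\theta=\theta^\circ(\iota)$.
\end{proof}

\subsection{Proof of the theorem for a general drift}

The relation between $\alpha$, $\eta$ and $\delta$ is used only in the following lemma.

\begin{lemme}\label{lem:split}
Under the assumptions of Theorem~\ref{th:2}, there are universally measurable maps $a:\R\times\Pd\to\R$ and $h:\Pd\to U$ such that $a$ satisfies~\eqref{eq:L}, $h$ is bounded, and
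\begin{equation}\label{eq:split}
b(x,\mu)=a(x,\mu)+\sigma(x)\cdot h(\mu).
\end{equation}
\end{lemme}

\begin{proof}
Let $c=(c_1,c_2):=\ck^{-\eta}\lambda$. For $r\geq0$, Young's inequality gives
$\ck^{-\eta}r^\delta\leq(\ck^{-\alpha})^{1-\delta}r^\delta\leq\ck^{-\alpha}+r$. Thus, for $j=1,2$,
\begin{equation}\label{eq:young}
|c_j(k,\mu)-c_j(k,\nu)|\leq\Lambda(k)\ck^{-\alpha}+\Lambda(k)\,\dtv(\mu,\nu).
\end{equation}
Define
\[
\ell_j(k,\mu):=\inf_{\nu\in\Pd}\big\{c_j(k,\nu)+\Lambda(k)\,\dtv(\mu,\nu)\big\}.
\]
Then $-\Lambda\leq\ell_j\leq c_j\leq\Lambda$. By the triangle inequality, $\ell_j(k,\cdot)$ is $\Lambda(k)$-Lipschitz for $\dtv$, and by~\eqref{eq:young}, $c_j-\ell_j\leq\Lambda\ck^{-\alpha}$. With $\ell=(\ell_1,\ell_2)$, set
\[
a(x,\mu):=\int_\R e(k,x)\cdot\ell(k,\mu)\,\dd k,\qquad h(\mu)(k):=\frac{c(k,\mu)-\ell(k,\mu)}{f(k)} .
\]
These maps satisfy~\eqref{eq:split}. The bounds~\eqref{eq:L} hold for any $L\geq\sqrt2\,\|\Lambda\|_{L_1}$. Since $f$ is of order $\alpha$, we have $|h(\mu)(k)|\leq C\Lambda(k)$, so $h$ is bounded in $U$.

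Each set $\{\ell_j<r\}$ is the projection, along $\nu$, of a Borel subset of $\R\times\Pd^2$. By Lusin's theorem \cite[Theorem 21.10]{kechris}, a projection of a Borel subset of a product of Polish spaces is universally measurable. Hence $\ell$ is universally measurable. So are $a$ and $h$, by Fubini's theorem for completed product measures.
\end{proof}

\subsubsection{Existence}

\begin{proof}[Proof (Theorem~\ref{th:2}, existence)]
Take $a$ and $h$ from Lemma~\ref{lem:split}. On the canonical set-up $(\Q,\xi,W,B)$, let $\theta$ be the fixed point of Proposition~\ref{prop:fix}, and put $\mu:=\mu^\theta$. Let $(\P,\xi,w,\beta)$ be the shift by $(\theta,h(\mu))$. By~\eqref{eq:Z} and~\eqref{eq:split},
\[
\dd Z_t=\sigma(Z_t)\cdot\big(\dd w_t+h(\mu_t)\dd t\big)+\dd\beta_t+a(Z_t,\mu_t)\dd t
=b(Z_t,\mu_t)\dd t+\sigma(Z_t)\cdot\dd w_t+\dd\beta_t .
\]
The processes $\mu$ and $w$ are adapted to the filtration $(\cH_t)$ of $W$, and conversely $W=w+\int_0^\cdot h(\mu_s)\dd s$. So $\cG_t^{\mu,w}=\cH_t$. By Lemma~\ref{lem:gir} this filtration is an environment under $\P$, which is compatibility. By~\eqref{eq:bayes} and~\eqref{eq:mu}, $\mu_t=\cL^\P(Z_t|\cH)$. As $\mu_t$ is $\cH_t$-measurable, it is also equal to $\cL^\P(Z_t|\cG^{\mu,w}_t)$.
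\end{proof}

\subsubsection{Uniqueness in law}

\begin{proof}[Proof (Theorem~\ref{th:2}, uniqueness)]
Let $(z,\mu)$ be a weak compatible solution on a set-up $(\P,\xi,w,\beta)$, so that $\cH_t:=\cG_t^{\mu,w}$ is an environment. Put $\theta_t:=a(z_t,\mu_t)$, and let $(\Q,\xi,W,B)$ be the shift by $(-\theta,-h(\mu))$. By~\eqref{eq:split}, $z$ solves~\eqref{eq:Z}. Hence $z=Z$, and consequently $\theta\in\Theta$.

Shifting back and using~\eqref{eq:bayes} and~\eqref{eq:mu}, we find $\cL^\P(z_t|\cH)=\mu_t^\theta$. This random measure is $\cH_t$-measurable, so it equals $\cL^\P(z_t|\cH_t)=\mu_t$. By continuity $\mu=\mu^\theta$, and therefore $\theta$ is the fixed point of Proposition~\ref{prop:fix}. Thus $(z,\theta,\mu)$ is a functional of $(\xi,W,B)$ that does not depend on the solution we started from. The same is then true of
\[
w=W-\int_0^\cdot h(\mu_s)\dd s,\qquad\beta=B-\int_0^\cdot\theta_s\dd s,\qquad\frac{\dd\P}{\dd\Q}=\cE_T(h(\mu),W)\,\cE_T(\theta,B).
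\]
The law of $(\xi,W,B)$ under $\Q$ is prescribed, so the law of $(z,\mu,w,\beta)$ under $\P$ is determined.
\end{proof}

\begin{rem}
Apart from Lemma~\ref{lem:split}, this section uses neither the Fourier form of the noise nor the dimension. The conclusion of Theorem~\ref{th:2} therefore holds in $\R^d$, for every bounded Lipschitz map $\sigma:\R^d\to U^d$ and every drift of the form~\eqref{eq:split} with $a$ and $h$ as in that lemma.
\end{rem}

\end{document}
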